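\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb,enumerate,fullpage}
\renewenvironment{proof}{\noindent{\bf Proof:}}{\hspace*{\fill}$\Box$\par\vspace{2mm}}

\begin{document}
\title{The Local Edge-Length Ratio of Planar Graphs Is $\Theta(n/\log n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The local edge-length ratio of a straight-line drawing is the largest ratio between the lengths of two edges with a common end-vertex. For planar drawings of $n$-vertex planar graphs, the best achievable value was known to lie between $\Omega(\sqrt n)$ and $O(n)$ in the worst case.

We prove that it is $\Theta(n/\log n)$. The upper bound holds for all planar graphs, and the lower bound holds already for $2$-outerplanar graphs. We also determine the trade-off with the global ratio between the longest and the shortest edge: lowering the local ratio to $O(n/k)$ raises the global ratio to $n\cdot 2^{\Theta(k)}$. Finally, we show that triangle-free planar graphs, unlike bipartite ones, have unbounded global ratio, even if they contain no short odd cycle.
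\end{abstract}

\section{Introduction}

Keeping the lengths of the edges close to one another is a classical readability criterion for graph drawings~\cite{dett}. It can be measured in two ways. The \emph{global edge-length ratio} $\rho(\Gamma)$ of a straight-line drawing $\Gamma$ is the length of its longest edge divided by the length of its shortest edge. The \emph{local edge-length ratio} $\lambda(\Gamma)$ only compares edges that share a vertex, so it allows the scale to change gradually across the drawing. For a planar graph $G$, let $\rho(G)$ and $\lambda(G)$ be the infima of these quantities over all planar straight-line drawings of $G$.

The worst case of the global ratio is well understood. Lazard, Lenhart, and Liotta~\cite{lll} proved that $\rho(G)\le 2$ for outerplanar graphs. Borrazzo and Frati~\cite{bf} proved that the worst case is $\Theta(n)$ for $n$-vertex planar graphs, and that $\rho(G)=1$ for bipartite planar graphs. Their $O(n^{0.695})$ bound for $2$-trees was improved to $O(\sqrt n)$ by Bekos et al.~\cite{bekos} and recently to $O(\log n)$ by Sabaei, Emami, and Tousinejad~\cite{set}. This matches a lower bound of Bla\v{z}ej, Fiala, and Liotta~\cite{bfl}.

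Much less is known about the local ratio. Bla\v{z}ej et al.~\cite{bfl} proved that $\lambda(G)\le 4$ for $2$-trees and proposed the study of other planar graphs. Di Giacomo et al.~\cite{dg} constructed $2$-outerplanar graphs with $\lambda(G)\in\Omega(\sqrt n)$. To our knowledge, the only general upper bound in terms of $n$ was the $O(n)$ bound that follows from grid drawings~\cite{fpp}. We close this gap.

First, we prove that \emph{the maximum of $\lambda(G)$ over all $n$-vertex planar graphs is $\Theta(n/\log n)$}. The lower bound (Theorem~\ref{th:lower}) comes from a sharper analysis of the graphs of~\cite{dg}. The upper bound (Theorem~\ref{th:upper}) is the main contribution. It uses a small separator to arrange the vertices on a logarithmic number of geometrically growing scales, so that almost every vertex only has edges at its own scale.

Second, the same two theorems determine the trade-off between the two ratios. For $1\le k\le\frac15\ln n$, every planar graph has a drawing with local ratio at most $5n/k$ and global ratio $O(ne^{2k})$. For some graphs, every drawing with that local ratio has global ratio $\Omega(ne^{k/400})$. Thus no drawing of these graphs is asymptotically optimal for both measures.

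Third, we show that the theorem of Borrazzo and Frati on bipartite graphs does not extend to triangle-free graphs. For every fixed $g$, there are $n$-vertex planar graphs with no odd cycle shorter than $g$ and with $\rho(G)\in\Omega(\log n)$ (Theorem~\ref{th:odd}). We have no matching upper bound for this class.

Section~\ref{se:pre} collects the tools we use. Sections~\ref{se:lower} and~\ref{se:upper} contain the lower and the upper bound on the local ratio. Section~\ref{se:odd} deals with triangle-free graphs, and Section~\ref{se:end} lists some open problems.

\section{Definitions and preliminaries}\label{se:pre}

All graphs are finite and simple. We write $|uv|$ for the distance between two points and $p(\Pi)$ for the perimeter of a convex polygon $\Pi$. If a convex polygon contains another one, then its perimeter is at least as large. Deleting edges from a drawing increases neither of its ratios.

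A set of vertices is \emph{connected} if it induces a connected subgraph. Its \emph{components} are its maximal connected subsets. For a vertex set $Y$, we denote by $N(Y)$ the set of vertices outside $Y$ that have a neighbor in $Y$. We rely on three classical results.

\begin{itemize}
\item \emph{$st$-orderings}~\cite{lec}. If $st$ is an edge of a $2$-connected graph, then the vertices can be ordered, with $s$ first and $t$ last, so that every other vertex has an earlier and a later neighbor.
\item \emph{Separators}~\cite{lt}. For $k\geq 1$, every $n$-vertex planar graph has a set of $O(\sqrt{nk})$ vertices whose removal leaves components with at most $n/k$ vertices each.
\item \emph{Convex combination maps}~\cite{floater}. Place the outer vertices of a maximal plane graph at three noncollinear points. Require each internal vertex to be a convex combination of its neighbors, with prescribed positive coefficients. This linear system has a unique solution, which is a planar straight-line drawing.
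\end{itemize}

Given a real \emph{height} $h(v)$ for each vertex, the \emph{span} of an edge $uv$ is $|h(u)-h(v)|$. The next lemma is known. Drawings with prescribed heights go back to~\cite{efln,pt}, the proof below follows~\cite{kleist}, and the final compression is the one used in~\cite{dg}.

\begin{lemma}\label{le:heights}
Let $G$ be a maximal plane graph with heights such that every span is positive and every internal vertex has a lower and a higher neighbor. For every $\epsilon>0$, there is a planar straight-line drawing of $G$ in which the length of each edge is between $1$ and $1+\epsilon$ times its span.
\end{lemma}

\begin{proof}
The height of each internal vertex is a convex combination, with positive coefficients, of the heights of its neighbors. Place the outer vertices at noncollinear points whose $y$-coordinates are their heights, and take the convex combination map with these coefficients. By uniqueness, the $y$-coordinate of every vertex is its height. Now multiply the $x$-coordinates by a sufficiently small positive number.
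\end{proof}

\section{A Lower Bound for $\mathbf 2$-Outerplanar Graphs}\label{se:lower}

Let $G_n$ have vertices $a,u_1,\dots,u_{n-1}$, where $a$ is adjacent to every $u_i$, and $u_i$ is adjacent to $u_j$ if $|i-j|\in\{1,2\}$. This is the family of planar $3$-trees considered in~\cite{dg}. It is $2$-outerplanar, as is seen by placing $a$ on the outer face.

\begin{theorem}\label{th:lower}
For all sufficiently large $n$, every planar straight-line drawing $\Gamma$ of $G_n$ satisfies
\[
\lambda(\Gamma)\ \ge\ \frac{n}{40\ln n}
\qquad\text{and}\qquad
\rho(\Gamma)\ \ge\ \frac{n}{50}\,\exp\Big(\frac{n}{80\,\lambda(\Gamma)}\Big).
\]
\end{theorem}

As in~\cite{bf,dg}, we follow the perimeters of nested triangles. Those papers show that the perimeters grow additively. The new observation is that a bound on the local ratio makes them grow geometrically. The next lemma is a variant of the estimate in~\cite{bf}.

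\begin{lemma}\label{le:perimeter}
If $u$ lies inside the triangle $avw$ and $v$ lies inside the triangle $awx$, then
$p(awx)-p(auv)\ge\frac12\min\{|uw|,|vw|,|vx|\}$.
\end{lemma}

\begin{proof}
Since $p(auv)\le p(avw)\le p(awx)$, it suffices to bound one of these two increments.

Suppose first that the angle of $avw$ at $v$ is at most $90^\circ$. Let $e_1$ and $e_2$ be the unit vectors with the directions of $v-a$ and $v-w$, so that $\langle e_1,e_2\rangle\ge0$. Since $v$ lies inside $awx$, we have $x-v=\alpha e_1+\beta e_2$ with $\alpha,\beta>0$. Then $|ax|\ge\langle x-a,e_1\rangle\ge|av|+\alpha$, and likewise $|wx|\ge|wv|+\beta$. Hence $p(awx)-p(avw)\ge\alpha+\beta\ge|vx|$.

Suppose next that this angle is obtuse. Then $aw$ is the longest side of $avw$, and the angle at $w$ is acute. Let $d=\min\{|uw|,|vw|\}$, and let $w_1$ and $w_2$ be the points at distance $d$ from $w$ on the sides $wv$ and $wa$, respectively. As $|uw|\ge d$, the point $u$ is in the convex hull of $a,v,w_1,w_2$. The convex function $f(z)=|az|+|vz|$ satisfies
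\begin{align*}
f(a)=f(v)&=|av|\le|aw|\le f(w)-d,\\
f(w_1)&=|aw_1|+|vw|-d\le f(w)-d,\\
f(w_2)&\le|aw|-d+\sqrt{|vw|^2+d^2}\le f(w)-d/2,
\end{align*}
where the last inequality uses $d\le|vw|$. Therefore $p(avw)-p(auv)=f(w)-f(u)\ge d/2$.
\end{proof}

We now prove Theorem~\ref{th:lower}. Let $\lambda=\lambda(\Gamma)$, let $\Delta_i$ be the triangle $au_iu_{i+1}$, and let $p_i=p(\Delta_i)$. For $2\le i\le n-3$, both $u_{i-1}$ and $u_{i+2}$ are adjacent to all three vertices of $\Delta_i$, so they lie on different sides of it. Hence $\Delta_i$ separates $u_1,\dots,u_{i-1}$ from $u_{i+2},\dots,u_{n-1}$. After possibly reversing the indices, there is a $q\ge\lfloor(n-1)/2\rfloor$ such that $u_{q-1}$ lies inside $\Delta_q$.

If $i\ge2$ and $u_i$ lies inside $\Delta_{i+1}$, then $u_{i+2}$ lies outside $\Delta_i$, and so $u_{i-1}$ lies inside $\Delta_i$. By downward induction, $u_i$ lies inside $\Delta_{i+1}$ for every $i<q$. For $i\le q-2$, Lemma~\ref{le:perimeter} now gives
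\begin{equation}\label{eq:step}
p_{i+2}-p_i\ \ge\ \tfrac12\min\{|u_iu_{i+2}|,\ |u_{i+1}u_{i+2}|,\ |u_{i+1}u_{i+3}|\}.
\end{equation}
The three segments on the right are edges of $G_n$, each incident to a vertex of $\Delta_i$. Every vertex of $\Delta_i$ is incident to a side of length at least $p_i/4$, so these edges have length at least $p_i/(4\lambda)$. Thus
\begin{equation}\label{eq:growth}
p_{i+2}\ \ge\ \Big(1+\frac1{8\lambda}\Big)p_i\ \ge\ e^{1/(9\lambda)}\,p_i .
\end{equation}

Let $t=\lfloor(q-1)/2\rfloor\ge(n-6)/4$. The vertex $a$ is incident to an edge of length at least $p_{2t+1}/4$ and to an edge of length at most $p_1/2$. Applying~\eqref{eq:growth} $t$ times yields $2\lambda\ge e^{t/(9\lambda)}$. So either $\lambda\ge n/2$ or $\lambda\ge t/(9\ln n)$, which proves the first bound.

For the second bound, scale $\Gamma$ so that its shortest edge has length $1$. Use~\eqref{eq:step} for the first $\lfloor t/2\rfloor$ steps and~\eqref{eq:growth} for the remaining ones. This gives $p_{2t+1}\ge\frac t4e^{t/(18\lambda)}$. Since $\rho(\Gamma)\ge p_{2t+1}/3$, the theorem follows.

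\section{An Upper Bound for Planar Graphs}\label{se:upper}

\begin{theorem}\label{th:upper}
Let $n$ be sufficiently large and let $1\le k\le\frac15\ln n$. Every $n$-vertex planar graph has a planar straight-line drawing $\Gamma$ with $\lambda(\Gamma)\le5n/k$ and $\rho(\Gamma)\le2ne^{2k}/k$. In particular, $\lambda(G)\le25\,n/\ln n$ for every $n$-vertex planar graph $G$.
\end{theorem}

By Lemma~\ref{le:heights}, it is enough to choose suitable heights. We remove a separator, leaving pieces with at most $r=n/k$ vertices. The vertices of a piece $P$ are spaced at about $1/r$ times the height reached so far, which multiplies that height by $1+O(|P|/r)$. The total growth is therefore $e^{O(k)}$. The separator vertices are so few that they can absorb this factor. The difficulty is to order the vertices so that no internal vertex is a local extremum and, at the same time, no piece has a neighbor at a much larger scale.

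\subsection{Pieces and Holes}

We may assume that $G$ is a maximal plane graph. Let $r=n/k$. Let $S$ be a set of $O(\sqrt{nk})$ vertices that includes the three outer vertices and such that every component of $G-S$ has at most $r$ vertices. Insert a new vertex $o$ in the outer face and join it to the three outer vertices. Until Section~\ref{sse:final} we work in the resulting maximal planar graph $G^+$.

The vertices of $S$ are \emph{black} and all others are \emph{white}. A \emph{piece} is a component of $G^+-S$; in particular, $\{o\}$ is a piece. If $P$ is a piece, then all vertices of $N(P)$ are black. We use two standard facts about triangulations.

\begin{enumerate}[(F1)]
\item Suppose that a vertex set $Y$ and its complement are both nonempty and connected. Then the edges between them are dual to a cycle. That is, they form a cyclic sequence, the \emph{border} of $Y$, and a simple closed curve crosses exactly these edges, in this order. Each of them has an \emph{inner end} in $Y$ and an \emph{outer end} outside $Y$. Consecutive edges lie on a common triangular face. Hence they either have the same inner end, or they have the same outer end and adjacent inner ends.
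\item Two vertices $z,z'$ in different pieces are separated by a cycle of black vertices. Indeed, let $U$ be the union of the faces incident to the piece of $z$. The boundary of $U$ has only black vertices and is an edge-disjoint union of cycles. A generic curve from $z$ to $z'$ crosses this boundary an odd number of times, so it crosses one of the cycles an odd number of times.
\end{enumerate}

A \emph{hole} is a nonempty connected set $Y$, together with a partition of $N(Y)$ into nonempty sets $N^-$ and $N^+$, such that one of the following holds for some piece $P$ disjoint from $Y$:
\begin{itemize}
\item $N(Y)\subseteq P$; or
\item one of $N^-,N^+$ is a subset of $P$, and the other consists of a single black vertex $c\in N(P)$, called the \emph{anchor}.
\end{itemize}
Thus $Y$ is a component of $G^+-P$ or of $G^+-(P\cup\{c\})$, and its complement is connected. A white vertex of $Y$ has no neighbor outside $Y$, except possibly the anchor.

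\subsection{Decomposing a Hole}

\begin{lemma}\label{le:decompose}
Every hole $Y$ contains a nonempty set $H=\{v_1,\dots,v_m\}$ of black vertices with the following properties. Let $H^*$ consist of $H$ and of the anchor, if there is one.
\begin{enumerate}[(i)]
\item Each $v_i$ has a neighbor in $N^-\cup\{v_1,\dots,v_{i-1}\}$ and a neighbor in $N^+\cup\{v_{i+1},\dots,v_m\}$.
\item Each component $K$ of $Y\setminus H$ satisfies $N(K)\subseteq H^*$ and $|N(K)|\ge2$.
\item Each such $K$ contains a piece $P_K$ with $N(K)\subseteq N(P_K)$, such that every component of $K\setminus P_K$ has at most one neighbor in $N(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be as in the definition of a hole. Take the subgraph induced by the black vertices of $Y$, and add two adjacent vertices $s$ and $t$. Join $s$ to the black vertices of $Y$ that have a neighbor in $N^-$, and join $t$ to those that have a neighbor in $N^+$. Call the resulting graph $Q$. Let $B$ be the block of $Q$ that contains the edge $st$, and let $H=V(B)\setminus\{s,t\}$.

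We first show that every vertex $y\in Y\cap N(P)$ belongs to $H$. Take an edge from $y$ to $P$. By symmetry, assume that its outer end is in $N^-$; then $N^-\subseteq P$. Starting at this edge, follow the border of $Y$ until the first edge whose outer end is in $N^+$. All earlier edges have their outer ends in $P$, so their inner ends are black. By (F1), the last edge has the same inner end as its predecessor. The inner ends therefore form a black walk from $y$ to a neighbor of $t$. As $y$ is adjacent to $s$, it lies on a cycle of $Q$ through $st$, and so $y\in H$.

In particular, $H$ is nonempty and $B$ is $2$-connected. An $st$-ordering of $B$ gives~(i). A component $K$ of $Y\setminus H$ has no neighbor in $P$, so $N(K)\subseteq H^*$. Since $N(K)$ separates $K$ from $P$ and $G^+$ is $2$-connected, we have $|N(K)|\ge2$. This proves~(ii).

Fix such a $K$. We record two properties.
\begin{enumerate}[(a)]
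\item No path between two distinct vertices of $N(K)$ has a nonempty interior made of black vertices of $K$. Otherwise, identifying the anchor with $s$ or $t$, we could add this path to $B$, contrary to the maximality of a block.
\item For every $x\in H^*$, each other vertex of $H^*$ is joined to $P$ by a path that avoids $K\cup\{x\}$. The anchor is adjacent to $P$. For $v_i$, property~(i) gives a path to $N^-$ through vertices of decreasing index and a path to $N^+$ through vertices of increasing index. These paths share only $v_i$, so one of them avoids $x$. It ends in $P$ or at the anchor.
\end{enumerate}

The complement of $K$ is connected: the complement of $Y$ is connected, every vertex of $H$ is joined to it within $H$ by~(i), and every other component of $Y\setminus H$ has a neighbor in $H^*$. So $K$ has a border. Whenever two consecutive border edges have different outer ends, we call their common inner end a \emph{junction}. A junction has two neighbors in $N(K)$, so it is white by~(a). Since $|N(K)|\ge2$, every vertex of $N(K)$ is adjacent to a junction.

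We claim that all junctions belong to one piece. Otherwise, by (F2), a black cycle $Z$ separates two junctions $z$ and $z'$. Since $K$ is connected, $Z$ meets $K$. By~(a), at most one vertex of $Z$ lies outside $K$, so $Z\subseteq K\cup\{x\}$ for some $x\in N(K)$. Each of $z$ and $z'$ has a neighbor in $N(K)\setminus\{x\}$. By~(b), both are joined to $P$ in $G^+-Z$, a contradiction.

Let $P_K$ be the piece that contains the junctions. It lies in $K$ because $N(K)$ is black, and $N(K)\subseteq N(P_K)$. Suppose that a component $Y'$ of $K\setminus P_K$ has edges to two different vertices of $N(K)$. The outer end changes along both arcs of the border between these two edges. Hence each arc contains an edge whose inner end is in $P_K$. The sets $Y'$ and $P_K$ are then disjoint, connected, on the same side of the curve in (F1), and attached to this curve in alternating order. This contradicts planarity and proves~(iii).
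\end{proof}

\subsection{Laying Out a Hole}

A \emph{layout of length $\ell$} of a hole $Y$ assigns a height in the open interval $(0,\ell)$ to each vertex of $Y$. Giving height $0$ to $N^-$ and height $\ell$ to $N^+$, we require that:
\begin{enumerate}[(L1)]
\item every vertex of $Y$ has a lower and a higher neighbor;
\item every edge with an end in $Y$ has span at least $1/r$; and
\item the spans of any two edges incident to the same white vertex of $Y$ differ by a factor of at most $3r$.
\end{enumerate}

\begin{lemma}\label{le:layout}
Every hole $Y$ has a layout whose length $\ell$ satisfies $1+\ell\le e^{2|Y|/r}$.
\end{lemma}

\begin{proof}
We use induction on $|Y|$. Apply Lemma~\ref{le:decompose}, and let $v_0$ and $v_{m+1}$ stand for $N^-$ and $N^+$. In particular, the anchor, if there is one, is $v_0$ or $v_{m+1}$. For each component $K$ of $Y\setminus H$, let $\tau(K)\ge1$ be the largest index of a vertex of $N(K)$.

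\smallskip
\emph{Subholes.} The components of $K\setminus P_K$ are the \emph{subholes} of $K$. Each of them has a neighbor in $P_K$. A subhole is \emph{high} if it is adjacent to $v_{\tau(K)}$, \emph{low} if it is adjacent to another vertex of $N(K)$, and \emph{floating} otherwise. By Lemma~\ref{le:decompose}(iii), these cases are exclusive.

Form a graph $Q_K$ from the subgraph induced by $K\cup N(K)$, as follows. Merge $v_{\tau(K)}$ and the high subholes into a vertex $t$. Merge the rest of $N(K)$ and the low subholes into a vertex $s$. Contract each floating subhole to a vertex, and add the edge $st$.

The graph $Q_K$ is $2$-connected. Indeed, $P_K$ is connected and adjacent to every other vertex of $Q_K$, so no vertex outside $P_K$ is a cut vertex. If a vertex of $P_K$ is deleted, then every remaining vertex still reaches $s$ or $t$, because $G^+$ is $2$-connected. Fix an $st$-ordering of $Q_K$.

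We now make each subhole $Y'$ into a hole, with respect to the piece $P_K$.
\begin{itemize}
\item If $Y'$ is floating, then its sets $N^-$ and $N^+$ consist of its earlier and its later neighbors in the ordering of $Q_K$.
\item If $Y'$ is high, then $N^+=\{v_{\tau(K)}\}$ and $N^-=N(Y')\cap P_K$.
\item If $Y'$ is low and adjacent to $v_j$, then $N^-=\{v_j\}$ and $N^+=N(Y')\cap P_K$.
\end{itemize}
By induction, $Y'$ has a layout of length $\ell(Y')$ with $1+\ell(Y')\le e^{2|Y'|/r}$.

\smallskip
\emph{Heights.} We define the heights $0=x_0<x_1<\dots<x_{m+1}=\ell$ of $v_0,\dots,v_{m+1}$. Fix $i$ with $1\le i\le m+1$. Let $A_i$ be the total length of the low subholes adjacent to $v_{i-1}$. Considering the components $K$ with $\tau(K)=i$, let $F_i$ be the total length of their floating subholes, let $Z_i$ be the total length of their high subholes, and let $n_i\le r$ be the maximum of $|P_K|$. If there is no such component, these three numbers are $0$. Set
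\[
y_i=x_{i-1}+\frac1r+A_i+F_i+Z_i,\qquad
\mu_i=\frac{1+y_i}{r},\qquad
x_i=y_i+2n_i\mu_i .
\]

Translate the layout of each low subhole adjacent to $v_{i-1}$ so that its interval starts at $x_{i-1}$. Translate the layout of each high subhole adjacent to $v_i$ so that its interval ends at $x_i$. None of these intervals enters the interior of
\[
M_i=[\,x_{i-1}+A_i,\ x_i-Z_i\,],
\]
whose length exceeds $F_i+2n_i\mu_i$. For each $K$ with $\tau(K)=i$, follow the ordering of $Q_K$ and allocate consecutive \emph{slots} in $M_i$, from the bottom up. A vertex of $P_K$ gets a slot of length $2\mu_i$ and is placed at its midpoint. A floating subhole $Y'$ gets a slot of length $\ell(Y')$, into which its layout is translated. Different components $K$ use $M_i$ independently of each other; there are no edges between them.

\smallskip
\emph{Verification.} For every subhole, the vertices of its set $N^-$ lie at or below the lower end of its interval, and those of $N^+$ lie at or above the upper end. Its anchor, if any, lies exactly at the corresponding end. So the edges incident to a subhole keep their directions, and their spans do not decrease. The spans at its white vertices do not change, since the anchor is their only possible outside neighbor. Hence (L1)--(L3) hold at the vertices of the subholes.

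Consider a vertex $v\in P_K$, and let $i=\tau(K)$. The vertices merged into $s$ lie at or below the lower end of $M_i$, and those merged into $t$ lie at or above its upper end. The ordering of $Q_K$ thus gives (L1) for $v$. No neighbor of $v$ lies in the interior of its slot, so every edge at $v$ has span at least $\mu_i\ge1/r$. All neighbors of $v$ have heights in $[0,x_i]$, and $x_i\le y_i+2r\mu_i\le3r\mu_i$. This gives (L3).

The vertices of $H$ satisfy (L1) by Lemma~\ref{le:decompose}(i). The edges not yet considered join some $v_i$ and $v_j$, and have span at least $1/r$. We have therefore constructed a layout.

\smallskip
\emph{Length.} By definition, $1+x_i=(1+y_i)(1+2n_i/r)$. Moreover,
\[
1+y_i\le(1+x_{i-1})\Big(1+\frac1r\Big)\prod_{Y'}\big(1+\ell(Y')\big),
\]
where the product is over the subholes counted in $A_i$, $F_i$, or $Z_i$. Each subhole is counted for exactly one $i$. Multiplying over all $i$ and using $m+1\le2m$, we obtain
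\[
\ln(1+\ell)\le\frac1r\Big(m+1+2\sum_K|P_K|+2\sum_{Y'}|Y'|\Big)\le\frac{2|Y|}{r}.
\]
This completes the induction.
\end{proof}

\subsection{Constructing the Drawing}\label{sse:final}

Let $c$ be an outer vertex of $G$. The set $Y=V(G)\setminus\{c\}$ is a hole, with $N^-=\{c\}$ and $N^+=\{o\}$. Let $h$ be the layout given by Lemma~\ref{le:layout}, with $h(c)=0$. Its length satisfies $1+\ell\le e^{2k}$. No internal vertex of $G$ is adjacent to $o$, so each of them has a lower and a higher neighbor in $G$.

It remains to make room around the black vertices. Define
\[
\varphi(x)=\frac{|\{u\in S:h(u)<x\}|+|\{u\in S:h(u)\le x\}|}{2|S|},
\qquad h'(v)=h(v)+\varphi(h(v)).
\]
The function $\varphi$ is nondecreasing and takes values in $[0,1]$. Replacing $h$ by $h'$ therefore preserves the order of the heights and increases each span by an amount in $[0,1]$. If an edge has a black end, then its span increases by at least $1/(2|S|)$. Consequently, under $h'$:
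\begin{itemize}
\item all spans lie in $[1/r,\,e^{2k}]$;
\item the spans at a white vertex lie in $[\mu,\,3r\mu+1]\subseteq[\mu,\,4r\mu]$, where $\mu\ge1/r$ is the least span at that vertex under $h$; and
\item the spans at a black vertex lie in $[1/(2|S|),\,e^{2k}]$.
\end{itemize}
Since $k\le\frac15\ln n$, we have $2|S|e^{2k}\in O(n^{0.9}\sqrt{\ln n})$, which is less than $4r=4n/k$ for large $n$. Applying Lemma~\ref{le:heights} to $h'$ with $\epsilon=1/4$, we get a drawing $\Gamma$ with $\lambda(\Gamma)\le5r$ and $\rho(\Gamma)\le2re^{2k}$. This proves Theorem~\ref{th:upper}.

\section{A Lower Bound for Triangle-Free Planar Graphs}\label{se:odd}

We now return to the global ratio. The lower bounds in~\cite{bf,bfl,dg} all use nested triangles. The next theorem shows that odd cycles of any length are enough to make $\rho$ unbounded.

\begin{theorem}\label{th:odd}
For every odd $g\ge5$ and every integer $k\ge1$, there is a planar graph $G$ with at most $(5g)^{k+2}$ vertices and no odd cycle shorter than $g$ such that $\rho(G)\ge k/120$.
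\end{theorem}

We borrow from Bla\v{z}ej et al.~\cite{bfl} the idea of a recursive construction in which some face loses a corner, and hence some perimeter, at every level. Here the loss is forced by parity.

Start with the plane prism formed by an outer cycle $x_1\dots x_g$, an inner cycle $y_1\dots y_g$, and the \emph{rungs} $x_iy_i$; indices are taken modulo $g$. Call its $g$ quadrilateral faces \emph{cells}. In each cell $abcd$, insert a vertex $e$ adjacent to $a$ and $c$. Then, in the face $abce$, insert a vertex $f$ adjacent to $b$ and $e$. The resulting plane graph $R$ has $4g$ vertices and $3g$ quadrilateral faces. Mapping $e$ to $b$ and $f$ to $a$ in each cell is a homomorphism to the prism, which in turn has a homomorphism to the $g$-cycle. So $R$ has no odd cycle shorter than $g$.

Let $F_0$ be a plane $4$-cycle. For $k\ge1$, let $F_k$ consist of an outer $4$-cycle, a disjoint copy of $R$ inside it, and a disjoint copy of $F_{k-1}$ inside each quadrilateral face of $R$. By induction, $F_k$ has at most $4(5g)^k$ vertices.

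\begin{lemma}\label{le:odd}
Consider a planar straight-line drawing of $F_k$ that respects its embedding, including the nesting of its components, and in which every edge has length at least $1$. Then the convex hull $\Pi$ of the outer $4$-cycle satisfies $p(\Pi)\ge2+k/30$.
\end{lemma}

\begin{proof}
Clearly $p(\Pi)\ge2$, which settles the case $k=0$. Let $k\ge1$, and suppose that $p(\Pi)<2+k/30$.

Since $\Pi$ has at most four sides, we can rotate the drawing so that every side makes an angle of at least $\pi/8$ with the horizontal. The vertical extent of each side is then more than a third of its length, and so $\Pi$ has height more than $p(\Pi)/6\ge1/3$. The \emph{top cap} consists of the points of $\Pi$ whose $y$-coordinate is within $1/10$ of the maximum. The \emph{bottom cap} is defined symmetrically. The caps are disjoint. Each is bounded by a horizontal chord and two chains of length less than $3/10$, so it has diameter less than $1$.

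A segment with vertical extent $\eta$ and angle $\theta\ge\pi/8$ is longer than its horizontal extent by $\eta\tan(\theta/2)>\eta/6$. Cutting off either cap therefore reduces the perimeter of $\Pi$ by more than $1/30$.

Call a vertex of $R$ \emph{top}, \emph{bottom}, or \emph{middle} according to whether it lies in the top cap, in the bottom cap, or in neither. No two top vertices are adjacent, and no two bottom vertices are adjacent. Every $4$-cycle of $R$ encloses a quadrilateral face, and hence a copy of $F_{k-1}$. By induction, this copy does not fit in $\Pi$ with a cap cut off. Thus \emph{every $4$-cycle of $R$ has a top vertex and a bottom vertex}.

It follows that two middle vertices cannot have three common neighbors, as every two of these neighbors would have to be one top and one bottom. In a cell $abcd$, the vertices $a$ and $c$ have the common neighbors $b,d,e$, so they are not both middle. Suppose that $b$ and $d$ are both middle. Then one of $a,c$ is top and the other is bottom, so $e$ is middle. But $b$ and $e$ have the common neighbors $a,c,f$, a contradiction. Hence no cell has two opposite middle vertices.

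Consequently, no cell has a top vertex opposite to a bottom vertex, since the other two vertices would be middle. Each cell therefore has a unique proper coloring with the colors top and bottom that agrees with its non-middle vertices. As $g$ is odd, the colorings of two consecutive cells disagree on their common rung $x_iy_i$. Both $x_i$ and $y_i$ are then middle. Up to symmetry, $y_{i-1}$ and $x_{i+1}$ are top, while $x_{i-1}$ and $y_{i+1}$ are bottom.

Keep only these six vertices and the seven edges of the two cells, and add the segments $y_{i-1}x_{i+1}$ and $x_{i-1}y_{i+1}$. The first segment lies in the top cap, which meets only those of the seven edges that are incident to $y_{i-1}$ or $x_{i+1}$. Such an edge cannot overlap the segment, because it would then pass through the other one of these two vertices. The same holds in the bottom cap. We have obtained a planar drawing of $K_{3,3}$, with classes $\{x_i,y_{i-1},y_{i+1}\}$ and $\{y_i,x_{i-1},x_{i+1}\}$, a contradiction.
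\end{proof}

To prove Theorem~\ref{th:odd}, we force the embedding. Place two copies of $F_k$ side by side, and add edges to obtain a maximal plane graph. Then replace each added edge by a path with $g$ edges. The resulting graph $G$ has at most $24g(5g)^k\le(5g)^{k+2}$ vertices and no odd cycle shorter than $g$. It is a subdivision of a $3$-connected graph, so its embedding is unique up to reflection and the choice of the outer face. For any such choice, Lemma~\ref{le:odd} applies to at least one copy of $F_k$. If the shortest edge has length $1$, then the outer $4$-cycle of that copy has length at least $k/30$, and one of its edges has length at least $k/120$.

\section{Conclusions and Open Problems}\label{se:end}

We have determined the worst-case local edge-length ratio of planar graphs up to a constant factor, together with its trade-off against the global ratio. We have also shown that forbidding short odd cycles does not bound the global ratio. The following questions are not settled here.

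\begin{itemize}
\item What is the worst-case global ratio of triangle-free planar graphs? Theorem~\ref{th:odd} gives $\Omega(\log n)$, and we know no upper bound better than $O(n)$.
\item The proof of Theorem~\ref{th:odd} depends on $4$-cycles. For which values of the girth is the global ratio bounded?
\item Theorem~\ref{th:lower} gives graphs with maximum degree $\Delta$ and local ratio $\Omega(\Delta/\log\Delta)$. Does every planar graph satisfy $\lambda(G)\in O(\Delta)$?
\end{itemize}

\end{document}
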